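# The decomposition theorem for the modal μ-calculus by structural induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Dittmann and Kreutzer proved a Feferman–Vaught-style theorem for the modal μ-calculus on directed separations, by analysing strategies in parity games. We prove it directly from the fixed-point semantics, with one short lattice lemma and two structural inductions. The proof covers all three forms of their theorem, with the same sets of formulas and no loss of depth. The only external result used is the Knaster–Tarski theorem.

## 1. Introduction

Suppose a transition system $M$ consists of parts $M_1$ and $M_2$, and a path can leave $M_2$ only through a finite interface. The decomposition theorem of Bojańczyk, Dittmann and Kreutzer [1] says that the μ-calculus type of a vertex of $M_1$ depends on $M_2$ only through types computed inside $M_2$, with the interface vertices marked.

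**The known proof.** The proof in [1] passes to the model-checking parity game. It introduces partial games, partial strategies and strategy profiles, building on Obdržálek [3], and then has four steps:

1. Partial strategies are made positional, using positional determinacy.
2. Achievability of a profile is shown to be definable by a formula.
3. A four-layer game is built from the profiles and shown to simulate the game on $M_2$.
4. Replacing a subgame by a simulating game is shown to preserve the winner.

The theorem also appears in Dittmann's thesis [2]. I know of no simpler proof in the literature, and I take [1] as the point of comparison.

There is later work on composing parity games [4]. The algorithmic applications in [1] have been superseded by general parity game algorithms: see [5], and [6] for recent polynomial bounds. This paper concerns the logical theorem and uses none of those results.

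**What is new.** We give a proof without games, strategies, priorities, automata or ordinal approximants. Delete all edges outside $M_2$. To compensate, label each modality of a formula with the set of vertices of $M_1$ at which its subformula is true. One induction shows that this preserves the meaning of the formula. A second shows that the labels depend only on the given types.

The step that replaces the game analysis is that a fixed point over sets of vertices of $M$ can be computed as a fixed point over *labellings of the formula*. The lattice of labellings does not depend on $M_2$. Least and greatest fixed points are handled by the same argument, and structures may be infinite.

**Borrowed ideas.** The notions in the statement, including the variants that our labels generalise, come from [1]. Evaluating part of a system under assumptions about subformulas at its border is familiar from CTL model checking [7, 8]. Lemma 3 combines the classical diagonal and rolling rules of fixed-point calculus [9], and we prove it in full.

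## 2. The theorem

### Formulas

Formulas are built from the atoms $\top,\bot,p,\neg p,Z$ using $\wedge,\vee,\Diamond,\Box,\mu Z,\nu Z$. Here $p$ is a proposition and $Z$ is a fixed-point variable. We write $\heartsuit$ for either modality and $\eta$ for either $\mu$ or $\nu$. A *sentence* has no free variables.

A *structure* is a directed graph with a set of vertices for each proposition. A *valuation* assigns a set of vertices to each variable. The semantics is the usual one. For a set $K$ of sentences, the *$K$-type* of a vertex is the set of members of $K$ true there.

The Knaster–Tarski theorem [10] says that a monotone map $F$ on a complete lattice has a least fixed point $\mu F$, and that $F(z)\le z$ implies $\mu F\le z$. The dual holds for the greatest fixed point $\nu F$. In particular, $\eta F$ is monotone in $F$.

### Separations

A *directed separation* $M=(M_1,M_2)$ with *interface* $\bar x=(x_1,\dots,x_k)$ is a pair of induced substructures of $M$ such that:

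- $V(M)=V(M_1)\cup V(M_2)$;
- $V(M_1)\cap V(M_2)=X:=\{x_1,\dots,x_k\}$;
- no edge goes from $V(M_2)\setminus X$ to $V(M_1)\setminus X$.

We add fresh propositions $P_1,\dots,P_k$, with $P_i$ true exactly at $x_i$, and allow them in formulas. Given $K$, let $\mathrm{tp}(w)$ denote the $K$-type of $w$ **in $M_2$**. The *$K$-data* of the separation are:

- the structure $M_1$ and the tuple $\bar x$;
- the types $\mathrm{tp}(x_1),\dots,\mathrm{tp}(x_k)$;
- the set of pairs $(v,\mathrm{tp}(w))$, where $(v,w)$ is an edge of $M$ with $v\in V(M_1)$ and $w\in V(M_2)$.

Two separations are *$K$-equivalent* if they have the same $K$-data. This is the definition of [1], with its back-and-forth condition on edges written as an equality of sets.

### Depth

A formula is *consistent* with a sequence $\bar Z=(Z_1,\dots,Z_n)$ if it uses only these variables, and every subformula $\eta Z_i.\psi$ has its free variables among $Z_1,\dots,Z_i$. A node of its syntax tree is a *reboot* if it binds some $Z_i$ and no proper ancestor binds any of $Z_1,\dots,Z_i$. The *$\bar Z$-depth* is the largest number of operators $\Diamond,\Box,\mu,\nu$ on a path of the syntax tree that avoids reboots.

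A *μ-depth* is a pair $\delta=(\bar Z,d)$. Let $\Gamma_\delta$ be the set of sentences that are consistent with $\bar Z$ and have $\bar Z$-depth at most $d$. The terms *$\delta$-type* and *$\delta$-equivalent* refer to $K=\Gamma_\delta$.

### Closure and variants

A set $\Gamma$ of sentences is *FL-closed* (Fischer–Ladner closed) if:

- it contains the immediate subformulas of each of its members of the form $\psi\wedge\chi$, $\psi\vee\chi$ or $\heartsuit\psi$;
- with each member $\theta=\eta Z.\psi$, it contains the *unfolding* $\psi[Z:=\theta]$.

The *expansion* of a subformula occurrence in a sentence is obtained by repeatedly replacing its free variables by the fixed-point formulas that bind them. For a set $L$ of sentences, $\mathrm{CL}(L)$ is the set of all such expansions. It is finite if $L$ is finite. It is also FL-closed: expansion commutes with connectives and modalities, a variable has the same expansion as its binder, and the expansion of $\eta Z.\psi$ unfolds to that of $\psi$.

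A *$P$-variant* of a formula (a "priority tracking variant" in [1]) results from the replacements

$$
\Diamond\psi\ \mapsto\ \Big(\bigvee_{i\in I}P_i\Big)\vee\Diamond\psi,
\qquad
\Box\psi\ \mapsto\ \Big(\bigwedge_{i\in I}\neg P_i\Big)\wedge\Box\psi,
$$

where $I\subseteq\{1,\dots,k\}$ is chosen separately at each occurrence of a modality. Let $\mathrm{PT}_P(\Gamma)$ be the set of $P$-variants of members of $\Gamma$.

### Statement

Part (A) below is the main theorem of [1]. Parts (B) and (C) are the two stronger forms given there.

**Theorem 1** (Bojańczyk, Dittmann, Kreutzer). *Let $M=(M_1,M_2)$ and $M'=(M_1,M_2')$ be directed separations with the same interface.*

**(A)** *If they are $\delta$-equivalent, every vertex of $M_1$ has the same $\delta$-type in $M$ and in $M'$.*

**(B)** *Let $L$ be a set of sentences and $K=\mathrm{PT}_P(\mathrm{CL}(L))$. If the separations are $K$-equivalent, every vertex of $M_1$ has the same $K$-type in $M$ and in $M'$.*

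**(C)** *With $L,K$ as in (B), let fresh propositions $Q_1,\dots,Q_m$ mark vertices $y_1,\dots,y_m$ of $M_1$. The $\mathrm{PT}_Q(\mathrm{CL}(L))$-type in $M$ of a vertex $v\in V(M_1)$ depends only on $v$, $\bar y$ and the $K$-data. That of a vertex $w\in V(M_2)$ depends only on $\mathrm{tp}(w)$, $\bar y$ and the $K$-data. If $L$ and $M_1$ are finite, these types can be computed from this information.*

## 3. The main argument

Fix an FL-closed set $\Gamma$ and a directed separation $M=(M_1,M_2)$. Put $K=\mathrm{PT}_P(\Gamma)$ and $U=V(M_1)$. Call an object *determined* if it is the same for all separations with the given $K$-data.

A *labelled formula* is a formula in which each occurrence of a modality carries a set $S\subseteq U$. In a structure $N$, the labelled modalities act on sets of vertices by

$$
\begin{aligned}
\Diamond_S^N(A)&=\{v: v\in S\text{, or some successor of $v$ in $N$ lies in }A\},\\
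\Box_S^N(A)&=\{v: v\notin U\setminus S\text{, and all successors of $v$ in $N$ lie in }A\}.
\end{aligned}
$$

Both are monotone in $A$ and in $S$. Ordinary formulas count as labelled formulas, via $\Diamond=\Diamond_\emptyset$ and $\Box=\Box_U$. Let $\Gamma^*$ be the set of labelled sentences that belong to $\Gamma$ once their labels are erased.

Let $R(\varphi)$ be the set of all relabellings of $\varphi$, ordered by inclusion of the labels at each occurrence. It is a finite power of $\mathcal P(U)$, hence a complete lattice. The meaning of $\chi\in R(\varphi)$ is monotone in $\chi$ and in the valuation.

Let $M^\circ$ be $M$ with every edge deleted except the edges of $M_2$. Thus $M^\circ$ is the disjoint union of $M_2$ and the isolated vertices of $U\setminus X$. We write $\|\varphi\|_\rho$ for the set defined by $\varphi$ in $M$ under the valuation $\rho$, and $\|\varphi\|^\circ_\rho$ for the set it defines in $M^\circ$. For sentences we omit $\rho$.

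All three parts of Theorem 1 will follow from one statement.

**Theorem 2.** *Every $\varphi\in\Gamma^*$ has a determined relabelling $\varphi^\#$ such that $\|\varphi\|=\|\varphi^\#\|^\circ$. If $\Gamma$ and $U$ are finite, $\varphi^\#$ is computable from $\varphi$ and the $K$-data.*

### 3.1 Moving a fixed point to another lattice

**Lemma 3.** *Let $C,D$ be complete lattices, and let $g:D\to C$ and $h:C\times D\to D$ be monotone. Put*

$$a=\eta z.\,h(g(z),z),\qquad f(c)=\eta z.\,h(c,z).$$

*Then $a=f(g(a))$ and $g(a)=\eta(g\circ f)$.*

*Proof.* Reversing both orders if necessary, assume $\eta=\mu$. The map $f$ is monotone. Put $c=\mu(g\circ f)$ and $b=f(c)$, so that $g(b)=c$.

Since $h(g(a),a)=a$, we have $f(g(a))\le a$. Hence $g(f(g(a)))\le g(a)$, which gives $c\le g(a)$. Since $h(g(b),b)=h(c,b)=b$, we have $a\le b$. Therefore

$$a\le b=f(c)\le f(g(a))\le a.$$

So $a=b=f(g(a))$ and $g(a)=g(b)=c$. ∎

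### 3.2 The true labels replace the deleted edges

The *true labelling* $t(\varphi,\rho)\in R(\varphi)$ records at each modality the vertices of $U$ where that subformula holds in $M$. It is defined by

$$
\begin{aligned}
t(\alpha,\rho)&=\alpha &&\text{for atoms }\alpha,\\
t(\psi*\chi,\rho)&=t(\psi,\rho)*t(\chi,\rho) &&\text{for }*\in\{\wedge,\vee\},\\
t(\heartsuit_S\psi,\rho)&=\heartsuit_T\,t(\psi,\rho) &&\text{where }T=U\cap\|\heartsuit_S\psi\|_\rho,\\
t(\eta Z.\psi,\rho)&=\eta Z.\,t(\psi,\rho[Z\mapsto A]) &&\text{where }A=\|\eta Z.\psi\|_\rho.
\end{aligned}
$$

Since $T$ and $A$ are monotone in $\rho$, so is $t(\varphi,\rho)$.

**Lemma 4.** *Let $\varphi$ be a labelled formula and $\rho$ a valuation.*

1. $\|\varphi\|_\rho=\|t(\varphi,\rho)\|^\circ_\rho$.
2. *If $\varphi=\eta Z.\psi$, then $t(\varphi,\rho)=\eta Z.\chi_0$, where $\chi_0=\eta F$ for the monotone map $F:R(\psi)\to R(\psi)$ given by*

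$$F(\chi)=t\big(\psi,\ \rho[Z\mapsto\|\eta Z.\chi\|^\circ_\rho]\big).$$

*Proof.* We use induction on $\varphi$, for all $\rho$ at once. Atoms and Boolean connectives are immediate.

*Modalities.* Let $\varphi=\heartsuit_S\psi$, and put $A=\|\psi\|_\rho$ and $B=\heartsuit_S^M(A)$. By induction $A=\|t(\psi,\rho)\|^\circ_\rho$, so we must show

$$\heartsuit^{M^\circ}_{U\cap B}(A)=B.$$

A vertex outside $U$ is unaffected by labels. It also has the same successors in $M$ and $M^\circ$, by the definition of a directed separation. So the two sides agree outside $U$. Now let $v\in U$.

- For $\Diamond$, the left side contains $v$ iff $v\in B$ or some $M^\circ$-successor of $v$ lies in $A$. The second condition implies the first.
- For $\Box$, the left side contains $v$ iff $v\in B$ and all $M^\circ$-successors of $v$ lie in $A$. The first condition implies the second.

In both cases the left side contains $v$ iff $v\in B$.

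*Fixed points.* Let $\varphi=\eta Z.\psi$. Apply Lemma 3 with $C=R(\psi)$, $D=\mathcal P(V(M))$ and

$$g(B)=t(\psi,\rho[Z\mapsto B]),\qquad h(\chi,B)=\|\chi\|^\circ_{\rho[Z\mapsto B]}.$$

By induction, $h(g(B),B)=\|\psi\|_{\rho[Z\mapsto B]}$ for every $B$. Hence $a=\|\varphi\|_\rho$ and $t(\varphi,\rho)=\eta Z.\,g(a)$. Also $f(\chi)=\|\eta Z.\chi\|^\circ_\rho$, so $g\circ f=F$. The conclusions $a=f(g(a))$ and $g(a)=\eta(g\circ f)$ are exactly (1) and (2). ∎

### 3.3 The true labels are determined

We first note what can be read directly from the data.

**Lemma 5.** *Let $\theta\in\Gamma^*$ and $A=\|\theta\|^\circ$. For $w\in V(M_2)$, the type $\mathrm{tp}(w)$ decides whether $w\in A$. The sets $U\cap A$ and $U\cap\heartsuit^M_S(A)$ are determined, for all $\heartsuit$ and $S$.*

*Proof.* On a disjoint union, all operations of the semantics act componentwise. So we may evaluate $\theta$ separately in $M_2$ and at each isolated vertex of $U\setminus X$. In $M_2$ we have

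$$
\Diamond_S\psi\equiv\Big(\bigvee_{x_i\in S}P_i\Big)\vee\Diamond\psi,
\qquad
\Box_S\psi\equiv\Big(\bigwedge_{x_i\notin S}\neg P_i\Big)\wedge\Box\psi.
$$

These replacements turn $\theta$ into a sentence $\tilde\theta\in K$, and $w\in A$ iff $\tilde\theta\in\mathrm{tp}(w)$. In particular $X\cap A$ is determined. At an isolated vertex $v\in U\setminus X$, the truth of $\theta$ depends only on which propositions hold at $v$ and which labels contain $v$. So $U\cap A$ is determined.

Finally, let $v\in U$. The data list the successors of $v$ in $M_1$, and the types of its successors that lie in $M_2$. They therefore decide whether some successor of $v$ in $M$ lies in $A$, and whether all do. ∎

A *substitution* $s$ assigns a labelled sentence to each variable. Write $\varphi[s]$ for the result of applying $s$ to the free variables of $\varphi$. Define a valuation by $\rho_s(Z)=\|s(Z)\|^\circ$. Since only sentences are substituted, no variable is captured, and

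$$\|\varphi\|^\circ_{\rho_s}=\|\varphi[s]\|^\circ. \tag{$*$}$$

Labelled formulas and substitutions mention only vertices of $U$. They therefore make sense in all separations with the given data.

**Lemma 6.** *If $\varphi[s]\in\Gamma^*$, then $t(\varphi,\rho_s)$ is determined.*

*Proof.* We use induction on $\varphi$, for all $s$ at once. Atoms are trivial. The Boolean cases follow from the induction hypothesis, since $\Gamma$ is FL-closed.

*Modalities.* Let $\varphi=\heartsuit_S\psi$. Then $\psi[s]\in\Gamma^*$, so $\chi=t(\psi,\rho_s)$ is determined by induction. Thus $\chi[s]$, a relabelling of $\psi[s]$, is a determined member of $\Gamma^*$. By Lemma 4(1) and $(*)$,

$$\|\psi\|_{\rho_s}=\|\chi\|^\circ_{\rho_s}=\|\chi[s]\|^\circ.$$

The one remaining label of $t(\varphi,\rho_s)$ is therefore $U\cap\heartsuit_S^M(\|\chi[s]\|^\circ)$. It is determined by Lemma 5.

*Fixed points.* Let $\varphi=\eta Z.\psi$, and let $F$ be the map of Lemma 4(2) for $\rho=\rho_s$. For $\chi\in R(\psi)$ put

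$$s_\chi=s\big[Z\mapsto(\eta Z.\chi)[s]\big].$$

By $(*)$, we have $F(\chi)=t(\psi,\rho_{s_\chi})$. Up to labels, $\psi[s_\chi]$ is the unfolding of $\varphi[s]$, so it lies in $\Gamma^*$. By induction, $F(\chi)$ is determined for every $\chi$. Hence $\eta F$ is determined, and by Lemma 4(2) so is $t(\varphi,\rho_s)$. ∎

*Proof of Theorem 2.* Let $s$ send every variable to $\bot$, and put $\varphi^\#=t(\varphi,\rho_s)$. Lemma 4(1) gives $\|\varphi\|=\|\varphi^\#\|^\circ$. Since $\varphi[s]=\varphi$, Lemma 6 shows that $\varphi^\#$ is determined.

If $\Gamma$ and $U$ are finite, the proof of Lemma 6 is a recursive algorithm on pairs $(\varphi,s)$, in which each recursive call has a proper subformula as its first argument. The modal case uses Lemma 5, which needs only lookups in the data and evaluation at isolated vertices. The fixed-point case iterates $F$ from the bottom (for $\mu$) or the top (for $\nu$) of the finite lattice $R(\psi)$. ∎

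## 4. Proof of Theorem 1

Theorem 2, followed by Lemma 5 for $\theta=\varphi^\#$, gives:

> **(†)** For $\varphi\in\Gamma^*$, the $\mathrm{PT}_P(\Gamma)$-data decide whether $M,v\models\varphi$ for each $v\in U$. Together with $\mathrm{tp}(w)$, they decide whether $M,w\models\varphi$ for $w\in V(M_2)$. Both decisions are effective if $\Gamma$ and $U$ are finite.

**Parts (B) and (C).** Take $\Gamma=\mathrm{CL}(L)$. For $J\subseteq\{1,\dots,m\}$ and $Y=\{y_j:j\in J\}$, we have in $M$

$$
\Big(\bigvee_{j\in J}Q_j\Big)\vee\Diamond\psi\equiv\Diamond_Y\psi,
\qquad
\Big(\bigwedge_{j\in J}\neg Q_j\Big)\wedge\Box\psi\equiv\Box_{U\setminus Y}\psi.
$$

So each member of $\mathrm{PT}_Q(\Gamma)$ translates into an equivalent member of $\Gamma^*$, in a way that depends only on $U$ and $\bar y$. Now (†) gives (C). The same argument with $P,\bar x$ in place of $Q,\bar y$ gives (B).

**Part (A).** It suffices to check that $\Gamma_\delta$ is FL-closed and contains $\mathrm{PT}_P(\Gamma_\delta)$. Then $\delta$-equivalent separations have the same $\mathrm{PT}_P(\Gamma_\delta)$-data, and (†) applies to every $\varphi\in\Gamma_\delta\subseteq\Gamma_\delta^*$.

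Forming a variant only inserts Boolean connectives and propositional leaves. Passing to an immediate subformula of a Boolean or modal sentence removes no binder above any remaining node. Both operations therefore preserve consistency and the reboot status of nodes, and neither increases depth.

It remains to unfold $\theta=\eta Z_i.\psi\in\Gamma_\delta$. The syntax tree of $\psi[Z_i:=\theta]$ is that of $\psi$, with a copy of $\theta$ grafted at each free occurrence of $Z_i$. Substituting a sentence creates no free variables, so consistency is preserved. Reboots also persist:

- A reboot of $\theta$ that lies in $\psi$ remains a reboot in the $\psi$-part, since it only loses an ancestor.
- Every reboot of $\theta$ binds a variable of index at most $i$, because the root binds $Z_i$. Every fixed-point subformula of $\psi$ above a grafting point has $Z_i$ free, so by consistency it binds a variable of index greater than $i$. Hence the reboots in each grafted copy, including its root, remain reboots.

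A path that avoids reboots thus stays within the $\psi$-part or within one copy of $\theta$. In either case it corresponds to a path of $\theta$ that avoids reboots. So unfolding does not increase depth. ∎

## 5. An example: what replaces the priorities

In the proof of Lemma 6, a substituted fixed-point formula carries its own labels, independent of those of the surrounding formula. This records the information for which the game proof uses priorities.

Let $M_1$ be the edge $x\to u$, let $M_2$ be the path $w\to w'\to x$, and add the edge $u\to w$. The interface is $(x)$. Let $p$ hold only at $w'$ in $M$. Let $M'$ be the same graph with $p$ false everywhere. The sentence

$$\theta=\nu Y.\mu Z.\big((p\wedge\Diamond Y)\vee\Diamond Z\big)$$

says that some path visits $p$ infinitely often. It holds at $u$ in $M$ and fails there in $M'$. Yet every member of $\mathrm{CL}(\{\theta\})$ is false at $w$ and at $x$ in both $M_2$ and $M_2'$. So the variants cannot be omitted from the hypothesis of (B).

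Now take the unfolding $\mu Z.((p\wedge\Diamond\theta)\vee\Diamond Z)$, and replace $\Diamond Z$ by $P_1\vee\Diamond Z$ only inside the copy of $\theta$. This variant holds at $w$ in $M_2$ and fails there in $M_2'$. It detects that the interface can be reached after a visit to $p$.

## References

[1] M. Bojańczyk, C. Dittmann, S. Kreutzer. Decomposition theorems and model-checking for the modal μ-calculus. *CSL-LICS 2014*, 17:1–17:10. arXiv:1405.2234.

[2] C. Dittmann. *Parity games, separations, and the modal μ-calculus.* Doctoral thesis, Technische Universität Berlin, 2017.

[3] J. Obdržálek. Fast mu-calculus model checking when tree-width is bounded. *CAV 2003*, 80–92.

[4] K. Watanabe, C. Eberhart, K. Asada, I. Hasuo. A compositional approach to parity games. *MFPS 2021*. arXiv:2112.14058.

[5] C. S. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasipolynomial time. *STOC 2017*, 252–263.

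[6] C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. Preprint, 2026. arXiv:2612.09645.

[7] K. Laster, O. Grumberg. Modular model checking of software. *TACAS 1998*.

[8] L. Brim, J. Crhová, K. Yorav. Using assumptions to distribute CTL model checking. Report FIMU-RS-2002-08, Masaryk University, 2002.

[9] Mathematics of Program Construction Group (C. Aarts, R. Backhouse et al.). Fixed-point calculus. *Information Processing Letters* 53 (1995), 131–136.

[10] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific Journal of Mathematics* 5 (1955), 285–309.
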